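# Hidden Generators: The Complexity of Learning Register Automata

Claude

*Autonomous unpublished manuscript*

## Abstract

Deterministic register automata have canonical minimal forms and a polynomial-time equivalence test. Nevertheless, the known algorithms that learn them from membership and equivalence queries are exponential in the number $k$ of registers. We prove that this is unavoidable. First, a learner whose hypotheses are automata of subexponential size needs $\Omega(k!)$ queries. This bound is unconditional, and we match it with a learner whose dependence on $k$ is $(k!)^{1+o(1)}$. Second, a polynomial-time learner with arbitrary efficient hypotheses would learn all Boolean circuits, so it cannot exist if one-way functions do. A register automaton can be viewed as a generator for the algebra of residual languages, and the results concern how much queries can reveal about that generator.

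## 1 Introduction

Angluin's $\mathsf{L}^*$ algorithm learns a minimal deterministic finite automaton in polynomial time from membership and equivalence queries [1]. Many systems, however, handle identifiers from an unbounded domain. Their standard model is the *register automaton* [20], which stores a few values and compares later inputs with them.

Deterministic automata whose registers hold pairwise distinct values share the properties behind the success of $\mathsf{L}^*$. They satisfy a Myhill–Nerode theorem [10], and their equivalence is decidable in polynomial time [23]. Several active learners exist for them [11, 13, 19, 21], all exponential in the worst case. The only polynomial one we know of [7] restricts how registers are rearranged. It also needs a third type of query, which reveals the values that must be remembered. To our knowledge, it has remained open whether the two standard queries suffice in polynomial time, and no superpolynomial lower bound was known.

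Register automata can be described in the terms of Zetzsche's account of succinct automata [28]. There, the minimal deterministic automaton is equipped with algebraic structure, and a *generator* for that structure becomes the state space of a smaller automaton. Its transitions record how successors *decompose* into generators. Here, the structure is the action of permutations on data values. A single decomposition then carries up to $\log_2 k!$ bits, and these bits can be kept from a learner. We prove three results.

- **A query lower bound.** There are targets with $k$ registers and $O(k)$ states that require $\Omega(k!)$ queries from every learner whose hypotheses have fewer than $4^k$ states (Theorem 5.4). The learner may be randomised and computationally unbounded, and its hypotheses may be nondeterministic.
- **Hardness for arbitrary hypotheses.** Learning register automata is at least as hard as learning general Boolean circuits (Theorem 6.3). This persists under either one of the two concessions made in [7].
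- **A matching learner.** An automaton with $n$ states and $k$ registers can be learned with $O(n^2k2^kk!)$ equivalence queries, for a fixed set of labels. Each counterexample of length $\ell$ costs $O(k+\log\ell)$ membership queries (Theorem 7.2).

## 2 Overview of the Approach

We illustrate the method on a small language. Consider words $d_1d_2\,x\,e_1e_2$, where $d_1\neq d_2$ are data values and $x$ is a bit string of fixed length. Accept if $e_1e_2=d_1d_2$ and $x$ has even parity, or if $e_1e_2=d_2d_1$ and $x$ has odd parity.

The residuals after an even and an odd string differ only by exchanging $d_1$ and $d_2$. One generator therefore represents both. The resulting automaton does not keep the parity in its control state. It swaps its two registers whenever it reads a $1$.

This memory has a weakness. The automaton consults it only by comparing it with the input, and the input can cancel an odd parity by presenting the values in the opposite order. By symmetry, such compensating inputs always exist.

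They need not be easy to find. With $k$ registers and secret random permutations in place of the swap, a compensating input is one guess among $k!$. To a learner, the target then looks like an *ideal language* in which compensation is impossible. We use this in two ways.

1. In Section 5, the ideal language has no small generator. Every small hypothesis is then refuted by a word that says almost nothing about the secret.
2. In Section 6, the ideal language evaluates a circuit whose intermediate values are kept in the registers.

Section 7 shows that trying decompositions one at a time is essentially optimal.

## 3 Preliminaries

### 3.1 Atoms and Supports

Let $\mathbb A$ be a countably infinite set of *atoms*, and let $\mathsf{Perm}$ be the group of permutations that move finitely many atoms. A letter is a pair in $\Sigma\times\mathbb A$, for a finite set $\Sigma$ of *labels*. Permutations act on words and on languages. We write $\mathsf{at}(w)$ for the set of atoms in $w$, and $[P]$ for the truth value of $P$.

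A finite set $S$ *supports* a language $X$ if every permutation fixing $S$ pointwise fixes $X$. If $X$ has a support, then it has a least one, $\mathsf{supp}(X)$, and $\mathsf{supp}(\pi X)=\pi\,\mathsf{supp}(X)$ [24]. Two consequences are immediate.

- **(S1)** Permutations that agree on $\mathsf{supp}(X)$ have the same effect on $X$.
- **(S2)** If $f\notin\mathsf{supp}(X)$ and the transposition $(e\,f)$ changes the membership of some word in $X$, then $e\in\mathsf{supp}(X)$.

A language $L$ is *equivariant* if $\emptyset$ supports it. Its *residuals* $u^{-1}L=\{w\mid uw\in L\}$ then satisfy $\pi(u^{-1}L)=(\pi u)^{-1}L$, and $u^{-1}L$ is supported by $\mathsf{at}(u)$. The atoms in $\mathsf{supp}(u^{-1}L)$ are called *memorable* for $u$.

### 3.2 Automata

**Definition 3.1 (Register Automaton).** A *register automaton* has a finite set of states, some of them accepting, and a finite set $R_q$ of registers for each state $q$. Its initial state has no registers. For each state $q$, label $a$ and $r\in R_q\cup\{*\}$, it has one transition. The transition consists of a state $q'$ and an injection $\iota:R_{q'}\to R_q\cup\{r\}$.

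A configuration is a pair $(q,\rho)$ with $\rho:R_q\to\mathbb A$ injective. To read $(a,d)$, let $r$ be the register holding $d$, or $r=*$ if there is none. Extend $\rho$ by $r\mapsto d$, and move to $(q',\rho\circ\iota)$. The automaton *has $k$ registers* if $|R_q|\le k$ for all $q$.

We call an automaton *order-preserving* if its registers can be arranged in lists so that each transition appends the input if it is new, and then deletes some entries, including any old entry that matched the input. Such automata never permute their registers, and belong to the model of Benedikt, Ley and Puppis [8].

A *nominal automaton* is a nondeterministic automaton whose states carry an action of $\mathsf{Perm}$ that preserves initial states, final states and transitions. We measure it by its number of orbits. The configurations of a register automaton form a nominal automaton with one orbit per state.

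### 3.3 Learning

A learner is a possibly randomised algorithm that interacts with a teacher for a target $L$. A *membership query* $w$ is answered by $[w\in L]$. An *equivalence query* submits a hypothesis. The teacher answers *yes* if the hypothesis accepts $L$, and otherwise chooses a counterexample. The learner *succeeds* when it receives *yes*. A *memorability query*, where allowed, asks for the memorable atoms of a word.

A learner is *polynomial* if there is a polynomial $p$ such that, for every target with $n$ states and $k$ registers and every teacher:

- it succeeds with probability at least $2/3$;
- at every moment it has used at most $p(n+k+\ell)$ steps, where $\ell$ is the length of the longest counterexample so far.

Hypotheses may be any objects that can be evaluated on a word in polynomial time. A hypothesis given as a nominal automaton is at least as long as its number of orbits.

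## 4 Register Automata from Generators

In this section, we specialise the construction of [28, Section 4.4] to data languages.

Let $\mathsf M_L$ be the set of residuals of an equivariant language $L$. It is the minimal deterministic automaton for $L$. It is also an algebra for the monad $\mathsf{Perm}\times(-)$, and the two structures are compatible. For this monad, the notion of a generator takes the following form.

**Definition 4.1 (Generator).** A *generator* for $\mathsf M_L$ is a subset $Y\subseteq\mathsf M_L$ together with a *decomposition* $X=\pi y$, with $\pi\in\mathsf{Perm}$ and $y\in Y$, of every $X\in\mathsf M_L$.

The next statement is essentially known [7, 10]. Its proof explains what the transitions of a register automaton mean.

**Proposition 4.2.** *$L$ is accepted by a register automaton with at most $n$ states and $k$ registers iff $\mathsf M_L$ has a generator with at most $n$ elements, each with a support of size at most $k$.*

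*Proof.* The language accepted from $(q,\rho)$ is supported by the range of $\rho$. Configurations with the same state lie in one orbit. Choosing one reachable configuration for each reachable state thus gives a generator.

Conversely, take $Y$ as the set of states, with $R_y=\mathsf{supp}(y)$. The language $L$ is alone in its orbit, so it lies in $Y$, and we make it initial. A state $y$ is accepting iff $\varepsilon\in y$.

For each $y$, identify $*$ with an atom outside $R_y$. The residual $(a,r)^{-1}y$ is supported by $R_y\cup\{r\}$. Decompose it as $\pi y'$, and define the transition by $y'$ and $\iota=\pi|_{R_{y'}}$.

We claim that $(y,\rho)$ accepts $\sigma y$, for any permutation $\sigma$ extending $\rho$. Given a letter $(a,d)$ that selects $r$, we may assume $\sigma(r)=d$ by (S1). Then $(a,d)^{-1}\sigma y=\sigma\pi y'$, and $\sigma\pi$ extends $\rho\circ\iota$. The claim follows by induction on the length of the word. ∎

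The size of the canonical automaton is therefore the size of a smallest generator, and its register updates are the decompositions.

## 5 Hiding a Decomposition

In this section, we fix a small generator and choose its decompositions at random. We first isolate the adversary argument.

**Lemma 5.1.** *Let $L_r$ be a language depending on a random variable $r$ with finite range. Let $G$ be a language and $\mathcal H$ a class of hypotheses. Assume that:*

1. *for every word $w$, the languages $L_r$ and $G$ disagree on $w$ with probability at most $\epsilon$;*
2. *every $H\in\mathcal H$ disagrees with $G$ on some word $z_H$ of length at most $\ell$.*

*Then there are teachers for the $L_r$ with the following property. For every learner with hypotheses in $\mathcal H$ and every $t$, there is an $r$ for which, with probability at least $1-t\epsilon$, all equivalence queries among the first $t$ queries receive counterexamples of length at most $\ell$.*

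*Proof.* The teacher for $L_r$ answers $H$ with $z_H$ whenever $z_H$ is a counterexample. Otherwise it gives any valid answer.

Fix the coins of the learner. Consider the imaginary interaction in which membership is answered by $G$, and $H$ is always answered by $z_H$. It does not depend on $r$, and its first $t$ queries involve at most $t$ words. With probability at least $1-t\epsilon$ over $r$, the languages $L_r$ and $G$ agree on all these words. In that case the real and imaginary interactions coincide for $t$ queries. Averaging over the coins gives a suitable $r$. ∎

Let $\Sigma=\{0,1\}$ and $k,N\ge1$. Call a word *well-formed* if it has the shape

$$d_1\cdots d_k\quad x_1\cdots x_N\quad y_N\cdots y_1\quad e_1\cdots e_k .$$

Here the $d_i$ are distinct atoms, the $e_i$ are a rearrangement of them, and the $x_i,y_i$ are labels. The labels of the outer letters and the atoms of the middle letters are ignored. We view $d$ and $e$ as functions on $\{1,\dots,k\}$.

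For a family $h$ of permutations $h_{i,b}\in S_k$, with $1\le i\le N$ and $b\in\{0,1\}$, put

$$\varphi_h(x,y)=h_{1,x_1}\cdots h_{N,x_N}\;h_{N,y_N}^{-1}\cdots h_{1,y_1}^{-1}.$$

The target $L_h$ consists of the well-formed words with $e=d\circ\varphi_h(x,y)$. The ideal language $G$ consists of those with $x=y$ and $e=d$.

The language $L_h$ is accepted with $k$ registers and $2k+2N+2$ states. The automaton stores $d$, applies one factor of $\varphi_h(x,y)$ for each middle letter, and compares $e$ with its registers in order.

**Lemma 5.2.** *If the $h_{i,b}$ are independent and uniform, then $L_h$ and $G$ disagree on any given word with probability at most $1/k!$.*

*Proof.* Both languages reject words that are not well-formed. If $x=y$, then $\varphi_h(x,y)$ is the identity, and the languages agree. Otherwise $G$ rejects, and $x_i\ne y_i$ for some $i$. The variable $h_{i,x_i}$ occurs exactly once in $\varphi_h(x,y)$, so the product is uniform once all other variables are fixed. Exactly one of its values puts the word in $L_h$. ∎

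Each $L_h$ has a small generator. The next result shows that $G$ has none, even if nondeterminism is allowed.

**Lemma 5.3.** *A nominal automaton with fewer than $2^N$ orbits disagrees with $G$ on a word of length $2k+2N$.*

*Proof.* For each $x\in\{0,1\}^N$, choose a word $u_xv_x\in G$ with first bit string $x$, where $|u_x|=k+N$. If one of these words is rejected, we are done.

Otherwise, choose accepting runs, and let $q_x$ be the state reached after $u_x$. There are $x\ne x'$ and $\pi$ with $q_x=\pi q_{x'}$. The automaton then accepts $u_x\,\pi(v_{x'})$. Permutations do not alter labels, so this word carries the different bit strings $x$ and $x'$. It is therefore not in $G$. ∎

**Theorem 5.4 (Query Lower Bound).** *Consider targets with $k$ registers and $2k+2N+2$ states. Let a learner use as hypotheses nominal automata with fewer than $2^N$ orbits. For every $t$, there are a target and a teacher against which it succeeds within $t$ queries with probability at most $t/k!$.*

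*In particular, no polynomial learner for register automata uses only register automata or nominal automata as hypotheses.*

*Proof.* The first claim follows from Lemmas 5.1–5.3.

For the second, take $N=k$ and a learner with time bound $p$. Put $t=p(9k+2)+1$, and cut the learner off after $t$ steps. For large $k$, its hypotheses then have fewer than $2^k$ orbits. By Lemma 5.1, there is a target for which, with probability at least $1-t/k!$, all its equivalence queries receive counterexamples of length at most $4k$. In that event the time bound forces the learner to halt before the cut-off, without success. Its success probability is thus at most $t/k!<2/3$. ∎

Taking $N=2k$ gives the bound stated in the introduction. Taking $N=\lceil\log_2k!\rceil$ shows that every learner with such hypotheses needs time $\Omega(k!)$, whatever their size.

## 6 Hiding a Circuit

Theorem 5.4 needs some restriction on hypotheses, because the halving algorithm [2] uses few queries when hypotheses and time are unlimited. We now allow arbitrary efficient hypotheses. Throughout this section there is a single label, which we omit.

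### 6.1 The Construction

Let $C$ be a circuit with $N$ inputs and $s$ NAND gates in topological order, the last being the output. Fix $m\ge1$. Each gate has two incoming *wires*, and each wire has $m+1$ *cells*, numbered $0,\dots,m$. We list the wires gate by gate.

An *honest word* has three parts.

1. The **load** is a sequence of $2N+6s(m+1)$ distinct atoms. It supplies a pair $c_i^0,c_i^1$ for each input, and a triple $d^-,d,d^+$ for each cell.
2. The **input** is $c_1^{x_1}\cdots c_N^{x_N}$, for some $x\in\{0,1\}^N$.
3. The **evaluation** lists the middle atom $d$ of every cell, in order.

The set of honest words depends on $N$, $s$ and $m$, but not on the wiring of $C$. Let $G_C$ be the set of honest words with $C(x)=1$. Membership in $G_C$ can be decided with one query to $C$.

**Lemma 6.1.** *There is a random order-preserving automaton $\mathcal A_{C,r}$ with $O(N+sm)$ states and registers that agrees with $G_C$ on all honest words, and disagrees with $G_C$ on any given word with probability at most $2^{-m}$.*

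*Proof.* Give each wire a *mask* $(r_0,\dots,r_m)$, where $r_0=1$ and the other bits are independent and uniform. The automaton uses the following operations.

- *Writing a cell.* To write $0$, delete $d^+$, leaving $(d^-,d)$. To write $1$, delete $d^-$, leaving $(d,d^+)$.
- *Reading a cell.* Compare the current atom with the two registers of the cell, and delete both. The result is $0$ if it matches the second and $1$ if it matches the first. If it matches neither, reject.
- *Writing $b$ to a wire.* Write $br_j$ to cell $j$, for all $j$.
- *Reading a wire.* Read cell $0$, and call the result $b'$. Read the other cells in order, and reject unless cell $j$ gives $b'r_j$. Return $b'$.

The automaton stores the load, rejecting if an atom repeats. It obtains $x_i$ by comparing the $i$-th input atom with $c_i^0$ and $c_i^1$, rejecting if neither matches, and deletes both. It then evaluates the gates in order by reading their wires. The transition that determines the value of an input or gate also writes this value to all wires that it feeds. The automaton accepts if the output is $1$ and the word ends there.

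A cell occupies three registers before it is written, two until it is read, and none afterwards. This schedule does not depend on the stored bits. Hence the control state needs only the position in the word and two bits. The automaton is order-preserving and has the stated size.

Reading a cell has the following property:

> $(\star)$ The middle atom yields the stored bit. Any other atom yields the opposite bit or causes rejection.

By $(\star)$, the automaton computes $C(x)$ on honest words. Both it and $G_C$ reject words with the wrong length, load or input.

Any remaining word deviates in the evaluation, and is not in $G_C$. Consider the first wire on which it deviates, and let $E\in\{0,1\}^{m+1}$ indicate the cells where it does so. The wire and the nonzero vector $E$ depend only on the word.

The wire stores $br$, for some bit $b$ and its mask $r$. If the automaton does not reject, then by $(\star)$ it reads $br\oplus E$, and this vector is $0$ or $r$. Since $E\ne0$, it follows that $E=r$. This has probability at most $2^{-m}$. ∎

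If registers may be permuted, the memorable atoms can also be made uninformative.

**Lemma 6.2.** *Lemma 6.1 also holds in a variant in which the automaton need not be order-preserving, and the memorable atoms of every word are computable in polynomial time without knowledge of $C$ or $r$. The ideal language is still decidable with one query to $C$, and is still given by $C(x)$ on honest words.*

*Proof.* Give each cell two atoms $(d',d)$, with $d$ in the role of the middle atom. Write $0$ by leaving them in place, and $1$ by swapping them. Property $(\star)$ still holds. Delete no registers while loaded atoms are being read. After the load, replace rejection on a loaded atom by a move to a failure state, which keeps all registers and loops on loaded atoms.

Let $P$ consist of the words formed by a load, any sequence of loaded atoms, one atom that was not loaded, and one final loaded atom. Two further states let the automaton accept $P$ as well. It rejects all other words that contain an unloaded atom after the load. With ideal language $G_C\cup P$, the analysis of Lemma 6.1 is unchanged.

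Suppose $u$ is a proper prefix of a word in $P$, and $d$ is an atom loaded in $u$. Extend $u$ to a word of $P$ by a suffix in which $d$ occurs only as the last letter. Replacing that letter by a fresh atom gives a rejected word, so $d$ is memorable by (S2). No other atom is stored, so no other atom is memorable. For every other $u$, the residual is $\emptyset$ or $\{\varepsilon\}$, and no atom is memorable. ∎

### 6.2 Consequences for Learning

**Theorem 6.3 (Hardness for Arbitrary Hypotheses).** *Suppose there is a polynomial learner for one of the following:*

1. *order-preserving register automata, with membership and equivalence queries;*
2. *all register automata, with membership, equivalence and memorability queries.*

*Then Boolean circuits are learnable in polynomial time from membership queries and random examples, under every distribution. Consequently, one-way functions do not exist.*

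*Proof.* We treat case 1 with Lemma 6.1. Case 2 is identical with Lemma 6.2, which also answers the memorability queries.

We are given $N$, $s$, an accuracy $\epsilon$, and access to queries and examples for an unknown circuit $C$. Let $T$ be the learner's time bound for the automata $\mathcal A_{C,r}$ and counterexamples that are honest words. As $T$ is polynomial in $N+s+m$, we can choose a polynomially bounded $m$ with $T2^{-m}\le1/20$. Fix a load, and write $w_x$ for the honest word with input $x$.

Run the learner for at most $T$ steps, answering membership queries by $G_C$. On a hypothesis $H$, draw $\lceil\epsilon^{-1}\ln(20T)\rceil$ examples. If $H(w_x)\ne C(x)$ for one of them, return $w_x$ as a counterexample. Otherwise stop, and output the function $x\mapsto H(w_x)$.

For the analysis, draw $r$ independently of this simulation. Compare the simulation with a real run on $\mathcal A_{C,r}$, using the same coins and examples. The real teacher returns the same counterexample whenever the simulation finds one, which is valid by Lemma 6.1. Otherwise it gives any valid answer. The simulated membership queries do not depend on $r$. The two runs therefore agree until the simulation stops, except with probability $T2^{-m}\le1/20$.

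The real run succeeds with probability at least $2/3$. When it does, some hypothesis passes its test on the examples. The first one to pass is submitted within $T$ steps, because all earlier counterexamples are honest words.

A hypothesis with error greater than $\epsilon$ passes its test with probability at most $1/(20T)$. We thus output a function with error at most $\epsilon$ with probability at least $2/3-1/10>1/2$. Repetition and testing raise this probability as usual.

Finally, if one-way functions exist, then there are families of polynomial-size circuits that no polynomial-time algorithm with oracle access can distinguish from random functions [16, 17]. Learn such a circuit under the uniform distribution with $\epsilon=1/4$, and test the result on fresh random inputs. On a random function, any result errs about half of the time. This gives a distinguisher, a contradiction. ∎

For order-preserving targets, the same construction also gives an unconditional bound.

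**Corollary 6.4.** *Some order-preserving targets with $O(N^2)$ states and registers require $\Omega(2^N)$ queries from every learner whose hypotheses are register automata with fewer than $2^N$ states.*

*Proof.* Let $C(x,y)=1$ iff $x,y\in\mathbb F_2^N$ are orthogonal. This circuit has $O(N)$ gates. Take $m=N$. By Lemmas 5.1 and 6.1, it suffices to show that an automaton with fewer than $2^N$ states disagrees with $G_C$ on some word as long as an honest word.

Suppose it does not. Fix a load. Two different first halves $x,x'$ of the input lead to the same state, so the two configurations differ by a permutation $\pi$. This permutation maps the honest suffixes with $y\in x'^\perp$ onto those with $y\in x^\perp$.

At each remaining input position, $\pi$ maps the atoms that occur there injectively into the pair loaded for that position. It therefore acts on them as the identity or as the swap. Hence $x^\perp=x'^\perp+v$ for some vector $v$. Both orthogonal complements contain $0$, so they are equal. It follows that $x=x'$, a contradiction. ∎

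## 7 Learning a Generator

In this section, we match Theorem 5.4. A learner does not know the supports of residuals, so we let it work with a redundant generator, whose elements remember only part of their support. Fix a target $L$ with $n$ states and $k\geq1$ registers.

### 7.1 Nodes and Candidates

A *node* is a pair $(u,S)$ with $S\subseteq\mathsf{supp}(u^{-1}L)$. Two nodes $(u,S)$ and $(u',S')$ are *equivalent* if some permutation maps $u'^{-1}L$ to $u^{-1}L$ and $S'$ to $S$. By Proposition 4.2, there are at most $n\binom kj$ equivalence classes with $|S|=j$.

The learner keeps a list $B$ of nodes, initially containing only $(\varepsilon,\emptyset)$. For each $(u,S)\in B$, it fixes an atom $d_*\notin\mathsf{at}(u)$. Each label $a$ and each $d\in S\cup\{d_*\}$ then define an *edge*, with word $v=u(a,d)$. The edge carries a set

$$U\subseteq(S\cup\{d\})\cap\mathsf{supp}(v^{-1}L),$$

which is initially empty.

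A *candidate* for the edge is a node $(u',S')\in B$ together with a bijection $\iota:S'\to U$. The candidate is *true* if $\iota$ extends to a permutation $\pi$ with $\pi(u'^{-1}L)=v^{-1}L$. Candidates are thus guesses at a decomposition. The learner will discard candidates, but never true ones.

The algorithm repeats three steps.

1. While some edge has no undiscarded candidate, add its node $(v,U)$ to $B$.
2. Submit the register automaton with states $B$ and initial state $(\varepsilon,\emptyset)$. The state $(u,S)$ has registers $S$, and accepts iff $u\in L$. Each edge defines a transition through one of its undiscarded candidates, with $d_*$ playing the role of $*$.
3. If a counterexample is returned, apply Lemma 7.1.

A node added in step 1 is inequivalent to all earlier nodes, since an equivalence would provide a true candidate. Hence $|B|\le n2^k$. Adding the node gives its edge the identity as a true candidate, so step 1 terminates.

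### 7.2 Processing Counterexamples

**Lemma 7.1.** *Given a counterexample of length $\ell$, the learner can use $O(k+\log\ell)$ membership queries either to enlarge the set $U$ of an edge, or to discard a candidate that the hypothesis uses and that is not true.*

*Proof.* For a configuration $((u,S),\rho)$ and a word $w$, define

$$\mathsf{val}(u,S,\rho;w)=[\pi(u)w\in L],$$

where $\pi$ extends $\rho$ and maps $\mathsf{at}(u)\setminus S$ outside $\mathsf{at}(w)$. All such $\pi$ give words with the same pattern of equalities, so the value is well defined. It is unchanged if one permutation is applied to both $\rho$ and $w$.

*Locating an edge.* Run the hypothesis on the counterexample $z$. Let $b_i$ be the value of the configuration after $i$ letters on the rest of $z$. Then $b_0=[z\in L]$, while $b_\ell$ is the answer of the hypothesis. Binary search finds an $i$ with $b_i\ne b_{i+1}$.

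Suppose this step leaves $((u,S),\rho)$ along the edge $v=u(a,d)$, using the candidate $(u',S',\iota)$. Choose a permutation $\pi$ that extends $\rho$, maps $d$ to the atom being read, and maps $\mathsf{at}(u)\setminus S$ outside $\mathsf{at}(z)$. Apply $\pi^{-1}$ to the part of $z$ after this step. The resulting word $w$ satisfies

$$[vw\in L]\ne\mathsf{val}(u',S',\iota;w),\qquad \mathsf{at}(w)\cap\mathsf{at}(v)\subseteq S\cup\{d\}. \tag{1}$$

*Removing atoms.* Take each $e\in(S\cup\{d\})\setminus U$ in turn. Choose an atom $f$ that occurs in neither $v$ nor $w$, replace $w$ by $(e\,f)w$, and query $vw$. These transpositions fix $U$ pointwise, so $\mathsf{val}(u',S',\iota;w)$ does not change. If $[vw\in L]$ changes, then $e$ is memorable for $v$ by (S2). We add $e$ to $U$ and stop.

*Discarding the candidate.* Otherwise we reach a word $w$ that satisfies the inequality in (1), and also $\mathsf{at}(w)\cap\mathsf{at}(v)\subseteq U$.

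Suppose the candidate were true, with witness $\sigma$. Then $\sigma$ maps $\mathsf{supp}(u'^{-1}L)$ onto $\mathsf{supp}(v^{-1}L)\subseteq\mathsf{at}(v)$, and maps $S'$ onto $U$. It therefore maps $\mathsf{supp}(u'^{-1}L)\setminus S'$ outside $\mathsf{at}(w)$. By (S1), we may modify $\sigma$ outside the support so that it maps all of $\mathsf{at}(u')\setminus S'$ outside $\mathsf{at}(w)$. Then

$$\mathsf{val}(u',S',\iota;w)=[w\in\sigma(u'^{-1}L)]=[vw\in L],$$

which contradicts (1). The candidate can thus be discarded. ∎

**Theorem 7.2 (Upper Bound).** *Without knowing $n$ or $k$, the algorithm learns $L$ with $O(|\Sigma|\,n^2k\,2^kk!)$ equivalence queries. Its hypotheses are register automata with at most $n2^k$ states. It makes one membership query per node, and $O(k+\log\ell)$ per counterexample of length $\ell$. Its running time is polynomial in $|\Sigma|$, $n$, $k!$ and the length of the longest counterexample.*

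*Proof.* There are at most $|\Sigma|(k+1)n2^k$ edges. The set $U$ of an edge grows at most $k$ times. While $|U|=j$, the edge sees at most $n\binom kj j!$ candidates. It therefore loses at most

$$\sum_{j=0}^k\frac{n\,k!}{(k-j)!}\le3n\,k!$$

candidates in total. By Lemma 7.1, each counterexample causes one of these events. The words in $B$ have length less than $|B|$, and the remaining work is direct enumeration. ∎

**Corollary 7.3.** *Consider targets with two labels, $k\ge6$ registers and $6k+2$ states, hypotheses with fewer than $4^k$ states, and counterexamples of length polynomial in $k$. An optimal learner makes $(k!)^{1+o(1)}$ queries in the worst case.*

*Proof.* For the lower bound, apply Lemmas 5.1–5.3 with $N=2k$. The counterexamples $z_H$ have length $6k$. If $z_H$ is not a valid answer, the teacher may stop the argument there, as this event is already counted as a success for the learner. For the upper bound, apply Theorem 7.2, noting that $(6k+2)2^k<4^k$. ∎

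## 8 Related Work

Generators go back to the scoops of Arbib and Manes [5]. Our terminology for them follows Zetzsche [28], who treats nominal automata among his examples but does not study the cost of learning them.

The closest work is that of Balachander, Filiot, Gentilini and Tzevelekos [7]. They learn automata with a fixed permutation policy in polynomial time, using memorability queries. If one-way functions exist, Theorem 6.3 shows that neither feature can be dropped. Passive identification from polynomial time and data is possible for the model of [8], as shown in [6]. There, however, the sample is chosen to help the learner.

The learners of [11, 13, 19, 21] and the query bounds of Zhou [29] are upper bounds. In the analyses known to us, the number of registers or the counterexample length appears in an exponent whose base involves the other parameters. Theorem 7.2 confines the exponential cost to a function of $k$. Theorem 5.4 also applies to learners with nondeterministic hypotheses, such as those for residual nominal automata [22].

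If registers may hold equal values and be compared with each other, they store bits directly, and simulating circuits is immediate. Our targets cannot do this, and their canonical automata are small.

Several of our tools are borrowed.

- Lemma 5.1 is the adversary argument behind approximate fingerprints [3] and certificates for query learning [18]. Lemma 5.3 is a fooling-set argument [9] applied to orbits.
- Angluin and Kharitonov [4] made membership queries useless by means of signatures. Our masks play a similar role without computational assumptions. They resemble the wire labels of garbled circuits [27] and codes that detect additive tampering [12, 15].
- Replacing equivalence queries by sampling is due to Angluin [1, 2].
- The learner uses the binary search of Rivest and Schapire [25], eliminates candidates as in $\mathsf L^\#$ [26], and finds memorable values by renaming, as in [19].

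## 9 Discussion and Future Work

A canonical minimal automaton and an efficient equivalence test do not guarantee efficient learning. For register automata, the obstacle is that a language with a small generator can be nearly indistinguishable from one that has no small generator.

Some quantitative gaps remain. Our bounds differ by a factor $2^k$, apart from polynomial terms, and our learner's hypotheses need not be minimal. For order-preserving targets, the unconditional bound is only $2^{\Omega(\sqrt k)}$.

The lower bounds are worst-case statements. They rely on transitions that rearrange or delete many registers at once, and on a teacher who chooses its counterexamples. Bounding the number of registers changed by one transition may lead to a more tractable class.

Finally, other models also hide their updates from the learner, such as timed automata with unobservable resets [14]. It would be interesting to know which algebraic structures admit hidden decompositions, and which, like vector spaces, always reveal them.

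## References

1. D. Angluin. Learning regular sets from queries and counterexamples. *Inf. Comput.* 75, 1987.
2. D. Angluin. Queries and concept learning. *Mach. Learn.* 2, 1988.
3. D. Angluin. Negative results for equivalence queries. *Mach. Learn.* 5, 1990.
4. D. Angluin, M. Kharitonov. When won't membership queries help? *J. Comput. Syst. Sci.* 50, 1995.
5. M. Arbib, E. Manes. Fuzzy machines in a category. *Bull. Aust. Math. Soc.* 13, 1975.
6. M. Balachander, E. Filiot, R. Gentilini. Passive learning of regular data languages in polynomial time and data. CONCUR 2024.
7. M. Balachander, E. Filiot, R. Gentilini, N. Tzevelekos. Register automata with permutations. MFCS 2025.
8. M. Benedikt, C. Ley, G. Puppis. What you must remember when processing data words. AMW 2010.
9. J.-C. Birget. Intersection and union of regular languages and state complexity. *Inf. Process. Lett.* 43, 1992.
10. M. Bojańczyk, B. Klin, S. Lasota. Automata theory in nominal sets. *Log. Methods Comput. Sci.* 10, 2014.
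11. S. Cassel, F. Howar, B. Jonsson, B. Steffen. Active learning for extended finite state machines. *Formal Aspects Comput.* 28, 2016.
12. R. Cramer, Y. Dodis, S. Fehr, C. Padró, D. Wichs. Detection of algebraic manipulation with applications to robust secret sharing and fuzzy extractors. EUROCRYPT 2008.
13. S. Dierl, P. Fiterau-Brostean, F. Howar, B. Jonsson, K. Sagonas, F. Tåquist. Scalable tree-based register automata learning. TACAS 2024.
14. K. Doveri, P. Ganty, B. Srivathsan. A Myhill–Nerode characterization and active learning for one-clock timed automata. arXiv:2601.15104, 2026.
15. D. Genkin, Y. Ishai, M. Prabhakaran, A. Sahai, E. Tromer. Circuits resilient to additive attacks with applications to secure computation. STOC 2014.
16. O. Goldreich, S. Goldwasser, S. Micali. How to construct random functions. *J. ACM* 33, 1986.
17. J. Håstad, R. Impagliazzo, L. Levin, M. Luby. A pseudorandom generator from any one-way function. *SIAM J. Comput.* 28, 1999.
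18. L. Hellerstein, K. Pillaipakkamnatt, V. Raghavan, D. Wilkins. How many queries are needed to learn? *J. ACM* 43, 1996.
19. F. Howar, B. Steffen, B. Jonsson, S. Cassel. Inferring canonical register automata. VMCAI 2012.
20. M. Kaminski, N. Francez. Finite-memory automata. *Theor. Comput. Sci.* 134, 1994.
21. J. Moerman, M. Sammartino, A. Silva, B. Klin, M. Szynwelski. Learning nominal automata. POPL 2017.
22. J. Moerman, M. Sammartino. Residual nominal automata. CONCUR 2020.
23. A. Murawski, S. Ramsay, N. Tzevelekos. Polynomial-time equivalence testing for deterministic fresh-register automata. MFCS 2018.
24. A. Pitts. *Nominal Sets*. Cambridge University Press, 2013.
25. R. Rivest, R. Schapire. Inference of finite automata using homing sequences. *Inf. Comput.* 103, 1993.
26. F. Vaandrager, B. Garhewal, J. Rot, T. Wißmann. A new approach for active automata learning based on apartness. TACAS 2022.
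27. A. Yao. How to generate and exchange secrets. FOCS 1986.
28. S. Zetzsche. *Canonical Algebraic Generators in Automata Learning*. PhD thesis, University College London, 2023.
29. K. Zhou. Query learning bounds for advice and nominal automata. ATVA 2024.
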